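\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\h}{\mathfrak h}
\newcommand{\Lap}{\mathcal L}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\avg}{avg}
\allowdisplaybreaks

\title{Differential Privacy with Multiple Selections in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A user sends a private version of its query to a server, receives $k$ results, and keeps the closest one. For queries on a line, Goel, Jiang, Korolova, Munagala and Sarmasarkar showed that Laplace noise is optimal under $\eps$-geographic differential privacy, with error $\Theta(1/(\eps k))$. We treat queries in $\R^d$ with an arbitrary norm. We characterize the optimal mechanism by a variational problem and show that its error lies between $d/(\eps k^{1/d})$ and six times this value, for all $d$ and $k$. We find the leading constant as $k\to\infty$ for every norm, and as $d\to\infty$ for $\ell_1$ and $\ell_2$. Laplace noise attains these constants, but its exact optimality does not extend: in Euclidean space it is optimal if and only if $d=1$ or $k=1$. For fixed $k$ in high Euclidean dimension, the best possible saving from multi-selection is given by the ground state energy of a Schr\"odinger operator with $k$ wells.
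\end{abstract}

\section{Introduction}

Suppose that a user wants a recommendation, but its query is too sensitive to be shown to the server. In the multi-selection architecture of Goel et al.~\cite{GJKMS}, the user sends a randomized signal, the server answers with $k$ results, and the user chooses among them on its own device. That paper finds the optimal mechanism when the query is a real number. Queries are usually feature vectors, however, and its conclusion leaves this case to future work. We therefore ask: \emph{what is the best trade-off between privacy, accuracy and the number of results in $d$ dimensions, and is Laplace noise still the right choice?}

We determine the trade-off up to an absolute constant for every norm. For the $\ell_1$ and $\ell_2$ norms we determine it up to a factor $1+o(1)$ as soon as either $d$ or $k$ grows. Laplace noise achieves all of these bounds. Nevertheless, we show that the exact optimality theorem of \cite{GJKMS} is false in every normed space of dimension at least two.

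\subsection{System Architecture and Definitions}

Users and results are points of $\R^d$, which carries a norm $\|\cdot\|$ with closed unit ball $B$. This is the $d$-dimensional form of the simplified setup of \cite{GJKMS}. We write $|E|$ for the volume of $E$, $\avg_E$ for the average over $E$, and $\dist(x,A)=\inf_{a\in A}\|x-a\|$. A \emph{$k$-set} is a nonempty set of at most $k$ points.

\subsubsection{Privacy and the multi-selection architecture}

A mechanism consists of a measurable space $Z$ of signals, a distribution $P_u$ on $Z$ for each user $u$, and a Markov kernel $Q$ from $Z$ to $(\R^d)^k$. The user sends $s\sim P_u$ and the server returns the results $A\sim Q_s$.

\begin{definition}[\cite{ABCP}]
A mechanism satisfies \emph{$\eps$-geographic differential privacy} if $P_u(S)\le e^{\eps\|u-v\|}P_v(S)$ for all users $u,v$ and all measurable $S\subseteq Z$.
\end{definition}

Let $\D_\eps$ be the set of positive probability densities on $\R^d$ whose logarithm is $\eps$-Lipschitz. It contains the \emph{Laplace} (or $K$-norm \cite{HT}) density
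\[
\Lap_\eps(x)=\frac{\eps^d}{d!\,|B|}\,e^{-\eps\|x\|},\qquad \Lap:=\Lap_1 .
\]
If $X\sim\Lap$, then $\|X\|$ is distributed as $\Gamma_d$, a Gamma variable with shape $d$ and scale $1$.

\subsubsection{Definition of the cost function}

The disutility is any nondecreasing function $\h:[0,\infty)\to[0,\infty)$ of the distance. We assume neither continuity nor a bound on its growth. The optimal cost is
\[
f^{\h}(\eps,k)=\inf_{(Z,P,Q)}\ \sup_{u\in\R^d}\ \E_{s\sim P_u}\,\E_{A\sim Q_s}\,\h(\dist(u,A)),
\]
where the infimum is over $\eps$-geographically private mechanisms. Let $\hat f^{\h}(\eps,k)$ be the infimum over $Q$ alone when the user adds noise with density $\Lap_\eps$. We omit the superscript when $\h(t)=t$. For a density $\rho$ and a $k$-set $A$, put
\[
\cost(\rho,A)=\int\h(\dist(x,A))\,\rho(x)\,dx .
\]

\subsection{Our results and key technical contributions}

For $p\ge1$, let $Q_p$ denote Zador's quantization constant of the norm, recalled in \eqref{eq:zador} below.

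\begin{theorem}\label{thm:main}
Let $d,k\ge1$ and $\eps>0$, and let $\|\cdot\|$ be any norm on $\R^d$.
\begin{enumerate}[label=(\alph*)]
\item \emph{Optimal mechanism.} For every $\h$,
\[
f^{\h}(\eps,k)=\min\{\cost(\rho,A):\rho\in\D_\eps,\ A\text{ a $k$-set}\}.
\]
If $(\rho,A)$ is a minimizer, it is optimal for the user to send $s=u-X$ with $X\sim\rho$ and for the server to return $s+A$.
\item \emph{Trade-off.} We have $f^\h(\eps,k)\ge\E\,\h\big(\Gamma_d/(\eps k^{1/d})\big)$ for every $\h$, and
\[
\frac{d}{\eps k^{1/d}}\le f(\eps,k)\le\hat f(\eps,k)\le\frac{6d}{\eps k^{1/d}} .
\]
\item \emph{Many results.} If $\h(t)=t^p$ with $p\ge1$, then as $k\to\infty$,
\[
f^\h(\eps,k)\sim\hat f^\h(\eps,k)\sim Q_p\,(d!\,|B|)^{p/d}\Big(1+\frac pd\Big)^{d+p}\frac1{\eps^pk^{p/d}} .
\]
\item \emph{Many dimensions.} For the $\ell_1$ and $\ell_2$ norms, the factor $6$ in (b) can be replaced by $1+c/\sqrt d$, where $c$ is an absolute constant.
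\item \emph{Exact optimality of Laplace noise.} If $d=1$ or $k=1$, then $f^\h=\hat f^\h$ for every $\h$. Now let $d\ge2$. For the Euclidean norm, $f^\h(\eps,k)<\hat f^\h(\eps,k)$ for every $k\ge2$ and every $\h(t)=t^p$ with $p>0$. For an arbitrary norm, $f^\h(\eps,2)<\hat f^\h(\eps,2)$ for some bounded, continuous, strictly increasing $\h$ with $\h(0)=0$.
\end{enumerate}
\end{theorem}

By (b)--(d), for $\ell_1$ and $\ell_2$ the ratio $\hat f/f$ tends to $1$ whenever $d+k\to\infty$. The constant in (c) is explicit whenever $Q_p$ is known (see \cite{GL}). In the Euclidean plane, which is the setting of location privacy, $Q_1=0.377\ldots$ comes from the regular hexagon, and $f(\eps,k)\sim(3.19\ldots)/(\eps\sqrt k)$. For $\ell_\infty$ we have $Q_1=d/(2d+2)$, and $f(\eps,k)\sim(d!)^{1/d}(1+1/d)^d/(\eps k^{1/d})$.

Section~\ref{sec:ext} adds two results about high dimension. For the Euclidean norm and fixed $k$, we determine $\eps f(\eps,k)$ up to an additive $o(1)$. We also give norms for which $\hat f/f$ stays bounded away from $1$ as $d\to\infty$, so the restriction on the norm in (d) cannot be dropped.

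Our proofs do not use linear programming duality. We regard a posterior as a log-Lipschitz density that the server has to quantize. The Brunn--Minkowski inequality shows that the Laplace density is the most concentrated one in this class, and this gives the lower bounds. On the other hand, Laplace noise in Euclidean space can be exactly optimal only if the expected error is the same along every ray from the origin. We rule this out by examining the singularities of that error as a function of the direction.

\subsection{Related Work}

\subsubsection{Multi-selection}
The case $d=1$ of Theorem~\ref{thm:main} is due to Goel et al.~\cite{GJKMS}, for continuous $\h$ of at most exponential growth. For $\h(t)=t$ they find the optimal results in closed form, with cost $2/(\eps(k+1))$ for odd $k$. Under structural assumptions they also obtain error $O(\log k/(\eps k^{1/d'}))$ in effective dimension $d'$. That bound uses Gaussian noise, which is not geographically private, and comes without a lower bound. The follow-up \cite{SJGKM} is an empirical study of vector queries with $\ell_1$ Laplace noise. We know of no earlier lower bound or optimality result for $d,k\ge2$.

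\subsubsection{Optimal DP mechanisms}
For $k=1$, Koufogiannis, Han and Pappas \cite{KHP} prove that Laplace noise minimizes the mean squared error among additive mechanisms for $\ell_1$ and $\ell_2$. Volume lower bounds and the $K$-norm mechanism are due to Hardt and Talwar \cite{HT}. For standard differential privacy and one output, staircase noise is optimal among additive mechanisms \cite{GV,KSW,MDA}. Melbourne, Diaz and Asoodeh \cite{MDA} prove this for every norm by showing that symmetric rearrangement preserves privacy. The first step of Lemma~\ref{lem:major} is their idea, applied to geographic privacy. Passing to additive noise through a flat prior is the classical Hunt--Stein argument; compare \cite{GV}. Schr\"odinger ground states were used as noise distributions by Alghamdi et al.~\cite{Sch}, for scalar queries under many compositions.

\subsubsection{Quantization}
Zlatanov et al.~\cite{ZGSR} treat list estimation as quantization of a posterior, for a fixed observation model and without privacy. Here the observation model is also optimized, so the bounds must be uniform over $\D_\eps$. We borrow three standard tools: the subdivision into cubes from the proof of Zador's theorem \cite{GL}, the analysis of greedy quantization \cite{LP}, and Shannon's random coding argument (see \cite{KV} for finite blocklength).

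\section{Characterizing the Optimal Mechanism: Proof of Theorem~\ref{thm:main}}

Section~\ref{sec:red} reduces the problem to additive noise. Sections~\ref{sec:low}--\ref{sec:highd} prove the bounds, and Section~\ref{sec:exact} decides when Laplace noise is optimal. Three technical lemmas are proved in Appendix~\ref{app:lemmas}. After Section~\ref{sec:red} we rescale so that $\eps=1$.

\subsection{Restricting to additive noise and fixed offsets}\label{sec:red}

\begin{lemma}[proof in Appendix~\ref{app:compact}]\label{lem:compact}
Let $\eps_n\to\eps>0$ and $\rho_n\in\D_{\eps_n}$, and let $A_n$ be $k$-sets. There are $\rho\in\D_\eps$ and a $k$-set $A$ with $\cost(\rho,A)\le\liminf_n\cost(\rho_n,A_n)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $V(\eps)$ be the infimum on the right side of (a). By Lemma~\ref{lem:compact} it is attained, and $V(\eps)\le\liminf_{\delta\downarrow0}V(\eps+\delta)$. The mechanism described in (a) is private, because $s$ has density $\rho(u-s)$. Every user has cost $\cost(\rho,A)$ under it. Hence $f^\h\le V(\eps)$.

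Conversely, take any private mechanism, and let $M_u$ be the law of the results received by user $u$. Then $M_u\le e^{\eps\|u-v\|}M_v$ for all $u,v$. For rational $u$, choose densities $g(u,\cdot)=dM_u/dM_0$ with $g(0,\cdot)=1$. For $M_0$-almost every $A$, the function $\log g(\cdot,A)$ is $\eps$-Lipschitz on $\mathbb Q^d$, so it extends to $\R^d$. The extension is jointly measurable, and by dominated convergence $g(u,\cdot)$ is a density of $M_u$ for every $u$. For almost every $A$, the function $\Lap_\delta(\cdot)g(\cdot,A)$ is a multiple of a member of $\D_{\eps+\delta}$. The worst-case cost is therefore at least
\[
\iint\h(\dist(u,A))\,\Lap_\delta(u)g(u,A)\,du\,M_0(dA)\ge V(\eps+\delta)\iint\Lap_\delta(u)g(u,A)\,du\,M_0(dA)=V(\eps+\delta).
\]
Let $\delta\downarrow0$.
\end{proof}

\begin{lemma}\label{lem:lapserver}
$\hat f^\h(\eps,k)=\min_A\cost(\Lap_\eps,A)$, where $A$ ranges over $k$-sets.
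\end{lemma}

\begin{proof}
Returning $s+A$ gives $\hat f^\h\le\inf_A\cost(\Lap_\eps,A)$. Put $c_r=\inf_A\int_{rB}\h(\dist(x,A))\Lap_\eps(x)\,dx$. Average the cost of any server over $u\in TB$, keeping only signals $s\in(T-r)B$ and users $u\in s+rB$. This gives $\hat f^\h\ge(1-r/T)^dc_r$, and so $\hat f^\h\ge c_r$.

Take near-minimizers for $c_r$ along a sequence $r\to\infty$ on which each point converges or escapes to infinity. Let $A$ be the set of finite limits, or any $k$-set if there are none. The function $\h$ has countably many discontinuities, and the level sets of $\dist(\cdot,A)$ are null. So Fatou's lemma gives $\cost(\Lap_\eps,A)\le\liminf c_r\le\hat f^\h$.
\end{proof}

\subsection{Bounding the cost from below by rearrangement}\label{sec:low}

\begin{lemma}\label{lem:major}
Let $\rho\in\D_1$.
\begin{enumerate}[label=(\roman*)]
\item If $|E|\le|tB|$, then $\int_E\rho\le\P(\Gamma_d\le t)$.
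\item If $\Phi:[0,\infty)\to[0,\infty)$ is concave and nondecreasing with $\Phi(0)=0$, then $\int\Phi(\rho)\ge\int\Phi(\Lap)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $r(t)$ by $|r(t)B|=|\{\rho>e^{-t}\}|$. For $b>0$ we have $\{\rho>e^{-t}\}+bB\subseteq\{\rho>e^{-t-b}\}$. By the Brunn--Minkowski inequality, $r(t+b)\ge r(t)+b$ whenever $r(t)>0$. Hence $\varphi(x)=\inf\{t:r(t)>x\}$ is nondecreasing and $1$-Lipschitz on $[0,\infty)$.

The function $\rho^*(x)=e^{-\varphi(\|x\|)}$ is the symmetric decreasing rearrangement of $\rho$, and $\rho^*/\Lap$ is nondecreasing in $\|x\|$. Both densities have mass $1$. So there is $r_0$ such that $\Lap\ge\rho^*$ on $r_0B$ and $\Lap\le\rho^*$ outside it. It follows that $\int_E\rho\le\int_{tB}\rho^*\le\int_{tB}\Lap$, which is (i).

For (ii), let $y_0=e^{-\varphi(r_0)}$ and let $\Phi'$ be the right derivative. Considering the inside and the outside of $r_0B$ separately gives
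\[
\Phi(\Lap)\le\Phi(\rho^*)+\Phi'(\rho^*)(\Lap-\rho^*)\le\Phi(\rho^*)+\Phi'(y_0)(\Lap-\rho^*).
\]
Integrate, and use $\int\Phi(\rho^*)=\int\Phi(\rho)$.
\end{proof}

For a $k$-set $A$ we have $|A+tB|\le|k^{1/d}tB|$. By (i), if $X\sim\rho$ then $\dist(X,A)$ stochastically dominates $k^{-1/d}\Gamma_d$. Together with part (a), this proves the lower bounds in Theorem~\ref{thm:main}(b).

\subsection{Server response given that the user sends Laplace noise}\label{sec:greedy}

We now prove the upper bound in Theorem~\ref{thm:main}(b). For $d=1$, the value from \cite{GJKMS} quoted above and monotonicity in $k$ give $\hat f(1,k)\le2/k$. For $d\ge2$ the server can choose its results greedily.

\begin{lemma}
$\hat f(1,k)\le C_dk^{-1/d}$, where $C_d=2(1+1/d)^{d+1}\big((d+1)!/d\big)^{1/d}$.
\end{lemma}

\begin{proof}
Let $X\sim\Lap$. Suppose that $0\in A$, and put $D(x)=\dist(x,A)\le\|x\|$ and $\mu=\E D(X)$. Add to $A$ a random point $Y\sim\Lap_\beta$, where $\beta=d/(2d+2)$. If $\|y-x\|\le D(x)$ then $\|y\|\le2\|x\|$. Also $\int(D-\|z\|)_+\,dz=|B|D^{d+1}/(d+1)$. The expected decrease of $\mu$ is therefore
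\[
\E\big(D(X)-\|X-Y\|\big)_+\ge\frac{\beta^d}{(d+1)!}\,\E\big[D(X)^{d+1}e^{-2\beta\|X\|}\big]
\ge\frac{\beta^d}{(d+1)!}\,\frac{\mu^{d+1}}{(\E e^{2\beta\|X\|/d})^d}=\frac{\mu^{d+1}}{d\,C_d^d}.
\]
Here we used H\"older's inequality and $\E e^{2\beta\|X\|/d}=(1+1/d)^d$. By convexity of $\mu\mapsto\mu^{-d}$, the best new point increases $\mu^{-d}$ by at least $C_d^{-d}$. Starting from $A=\{0\}$, where $\mu=d\le C_d$, we reach $\mu^{-d}\ge kC_d^{-d}$ with $k$ points.
\end{proof}

For $d\ge2$ we have $(1+1/d)^{d+1}\le27/8$ and $((d+1)!/d)^{1/d}\le\sqrt3\,d/2$. The latter is an equality for $d=2$, and follows from the AM--GM inequality for $d\ge3$. Thus $C_d<6d$, which completes (b). Stirling's formula also gives $C_d=(2+o(1))d$.

\subsection{The sharp constant for many results}

Let $\h(t)=t^p$ with $p\ge1$, and put $\alpha=p/d$ and $q=1/(1+\alpha)$. Zador's theorem \cite[Theorem 6.2]{GL} gives a constant $Q_p\in(0,\infty)$, depending only on $p$ and the norm, such that
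\begin{equation}\label{eq:zador}
\lim_{k\to\infty}k^\alpha\inf_{A\text{ a $k$-set}}\cost(\rho,A)=Q_p\Big(\int\rho^q\Big)^{1+\alpha}
\end{equation}
for every fixed density $\rho$ with a finite moment of some order greater than $p$. For the Laplace density, $S:=\int\Lap^q=(d!|B|)^{1-q}q^{-d}$. This gives the asymptotics of $\hat f^\h$ in (c). What remains is a lower bound that is uniform over $\D_1$, since the optimal noise depends on $k$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Tile $\R^d$ by translates of a cube $C$ of diameter at most $\tau$. For $n\ge0$, let $G(n)$ be the infimum of $\avg_C\dist(\cdot,A\cup\partial C)^p$ over sets $A$ of at most $n$ points. We claim that
\begin{equation}\label{eq:wall}
G(n)>0\quad\text{and}\quad\liminf_{n\to\infty}n^\alpha G(n)\ge Q_p|C|^\alpha .
\end{equation}
Let $C'$ be a smaller concentric cube, at distance $b>0$ from $\partial C$, and let $N$ be a finite $b$-net of $C'$. On $C'$ we have $\dist(\cdot,A\cup\partial C)\ge\dist(\cdot,A\cup N)$. This gives positivity. The limit follows by applying \eqref{eq:zador} to the uniform density on $C'$ and letting $C'$ increase to $C$.

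Put $\nu=\alpha Q_pS^{1+\alpha}$ and
\[
\Phi_k(y)=\inf_{n\ge0}\Big\{y\,k^\alpha G(n)+\frac{\nu n}{k|C|}\Big\}.
\]
This function is concave and nondecreasing, and $\Phi_k(0)=0$. Let $\rho\in\D_1$ and let $A$ be a $k$-set. Suppose that a tile $C$ has $n_C$ points of $A$ in its interior. On $C$, the distance to $A$ is at least the distance to the union of these points and $\partial C$. Also $\rho$ varies on $C$ by a factor of at most $e^\tau$. So for every $x'\in C$,
\[
e^\tau k^\alpha\int_C\dist(x,A)^p\rho(x)\,dx+\frac{\nu n_C}{k}\ge|C|\,\Phi_k(\rho(x')).
\]
Average over $x'$, sum over the tiles, and apply Lemma~\ref{lem:major}(ii). We obtain
\[
e^\tau k^\alpha\cost(\rho,A)+\nu\ge\int\Phi_k(\rho)\ge\int\Phi_k(\Lap).
\]
By \eqref{eq:wall}, $\liminf_k\Phi_k(y)\ge\min_{z>0}(yQ_pz^{-\alpha}+\nu z)$ for $y>0$. The minimum is attained at $z=y^q/S$ and equals $(Q_pS^\alpha+\nu/S)y^q$. Fatou's lemma and part (a) now give $e^\tau\liminf_kk^\alpha f^\h(1,k)+\nu\ge Q_pS^{1+\alpha}+\nu$. Let $\tau\downarrow0$.
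\end{proof}

\subsection{The sharp constant for many dimensions}\label{sec:highd}

Part (d) follows from the next lemma when $d\ge100$, and from part (b) otherwise.

\begin{lemma}\label{lem:code}
Let the norm be $\ell_1$ or $\ell_2$, let $d\ge100$, and put $t=dk^{-1/d}$. There is a $k$-set $A$ such that $\E(\dist(X,A)-t)_+=O(t/\sqrt d)$ for $X\sim\Lap$, with an absolute implied constant.
\end{lemma}

\begin{proof}
We use the classical fact that $\Lap$ is self-decomposable: for every $s>1$ we can write $X=Y+W/s$, where $W\sim\Lap$ is independent of $Y$. Indeed, for $\ell_2$ the characteristic function of $\Lap$ is $\chi(\xi)=(1+\|\xi\|^2)^{-(d+1)/2}$. By Frullani's formula,
\[
\frac{\chi(\xi)}{\chi(\xi/s)}=\exp\Big(-\frac{d+1}2\int_0^\infty\big(1-e^{-v\|\xi\|^2}\big)\frac{e^{-v}-e^{-s^2v}}{v}\,dv\Big),
\]
which is the characteristic function of a compound Poisson law. For $\ell_1$, apply the case $d=1$ to each coordinate.

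Let $\mu$ be the law of $Y$. The pair $(X,Y)$ has density $s^de^{\|x\|-s\|x-y\|}$ with respect to $\Lap\otimes\mu$. This density is at most $s^de^{2\tau}$ on the set
\[
H=\big\{(x,y):\|x\|\le d+\tau,\ \big|s\|x-y\|-d\big|\le\tau\big\}.
\]
Put $w(x)=\P((X,Y)\in H\mid X=x)$. Then $\mu\{y:(x,y)\in H\}\ge w(x)s^{-d}e^{-2\tau}$. Draw $n=\lceil s^de^{3\tau}\rceil$ independent points from $\mu$. The probability that none lies within $(d+\tau)/s$ of $x$ is at most $\exp(-w(x)e^\tau)\le1-w(x)+e^{-\tau}$, by convexity in $w$. Hence some $n$-set $A'$ satisfies
\begin{equation}\label{eq:oneshot}
\P\big(\dist(X,A')>(d+\tau)/s\big)\le2\,\P(|\Gamma_d-d|>\tau)+e^{-\tau}.
\end{equation}
For $s\le1$, the set $A'=\{0\}$ satisfies \eqref{eq:oneshot}.

For $j\ge1$, apply this with $\tau=j\sqrt d$ and $s=k^{1/d}e^{-4j/\sqrt d}$. Let $A$ be the union of $\{0\}$ and the resulting sets. Each $j$ with $s>1$ contributes at most $2ke^{-j\sqrt d}$ points, and there is no such $j$ when $k=1$. So $A$ is a $k$-set. We have $(d+\tau)/s\le te^{5j/\sqrt d}$. Also $\E e^{\pm(\Gamma_d-d)/\sqrt d}\le e$, so $\P(|\Gamma_d-d|>j\sqrt d)\le2e^{1-j}$. Thus $\P(\dist(X,A)>te^{5j/\sqrt d})\le12e^{-j}$ for all $j\ge0$, and
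\[
\E(\dist(X,A)-t)_+\le12t\big(e^{5/\sqrt d}-1\big)\sum_{j\ge0}e^{-j+5j/\sqrt d}=O(t/\sqrt d).\qedhere
\]
\end{proof}

\subsection{When is Laplace noise exactly optimal?}\label{sec:exact}

This section proves Theorem~\ref{thm:main}(e).

\subsubsection{One result or one dimension}
For $k=1$, the pair $(\Lap,\{0\})$ attains the first lower bound in (b). For $d=1$, let $\rho\in\D_1$ have distribution function $F$. Since $\rho(x\pm t)\ge\rho(x)e^{-t}$, we have $\rho\le\min(F,1-F)$, with equality for $\Lap$. The increasing map $T$ that carries $\rho$ to $\Lap$ therefore has $T'=\rho/\min(F,1-F)\le1$. So $\cost(\Lap,T(A))\le\cost(\rho,A)$ for every $A$. This recovers the optimality theorem of \cite{GJKMS} with no regularity condition on $\h$.

\subsubsection{Euclidean space}

\begin{lemma}[proof in Appendix~\ref{app:rays}]\label{lem:rays}
Let the norm be Euclidean, $d\ge2$ and $p>0$. If a finite set $A$ contains a nonzero point, then $F(\theta)=\E\dist(\Gamma_d\theta,A)^p$ is not constant on the unit sphere.
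\end{lemma}

Let $\h(t)=t^p$ and $d,k\ge2$, and suppose that $f^\h=\hat f^\h=\lambda$. By Lemma~\ref{lem:lapserver}, $\cost(\Lap,A)=\lambda$ for some $k$-set $A$. We have $A\ne\{0\}$, since adding any point to $\{0\}$ lowers the cost. For a convex body $K$ and $\eta\ge0$, the function $e^{-\dist(x,\eta K)}$ is a multiple of a member of $\D_1$. Hence
\[
\int\big(\dist(x,A)^p-\lambda\big)e^{-\dist(x,\eta K)}\,dx\ge0,
\]
with equality at $\eta=0$. As $\eta\downarrow0$, the quotient $(\|x\|-\dist(x,\eta K))/\eta$ converges boundedly to $\sigma_K(x/\|x\|)$, where $\sigma_K$ is the support function. Differentiating at $\eta=0$ gives $\int(F-\lambda)\sigma_K\,d\theta\ge0$.

Now $\int(F-\lambda)\,d\theta=0$. For every smooth $g$ on the sphere, $1\pm\delta g$ are support functions when $\delta$ is small. So $F-\lambda$ is orthogonal to all smooth functions. Since $F$ is continuous, $F\equiv\lambda$, contradicting Lemma~\ref{lem:rays}.

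\subsubsection{Arbitrary norms}
The function $M(a)=\avg_{x\in B}\|x+a\|$ is even, convex and differentiable. Let $a$ minimize it on the unit sphere, and put $E=(B+a)\cup(B-a)$, so that $|E|=2|B|$. Let $J(x)$ be the absolute value of the derivative of the norm at $x$ in the direction $a$. It exists almost everywhere and is homogeneous of degree zero.

\begin{lemma}[proof in Appendix~\ref{app:chord}]\label{lem:chord}
If $d\ge2$, then $\avg_EJ>\avg_BJ$.
\end{lemma}

First take $k=2$ and the threshold disutility $\h_r(t)=\mathbf 1\{t>r\}$, with $r$ small. We compare the success probabilities $1-\cost$, divided by $2|B|r^d\Lap(0)$.

For Laplace noise and offsets $rA$, this quantity is $(2|B|)^{-1}\int_{A+B}e^{-r\|x\|}dx$. The choice $A=\{\pm a\}$ gives $1-O(r)$. So the optimal sets $A_r$ stay bounded as $r\to0$, and $|A_r+B|\to2|B|$. Every limit $\{b,b'\}$ of these sets therefore has $\|b-b'\|\ge2$, and
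\[
\tfrac12\big(M(b)+M(b')\big)\ge M\big(\tfrac12(b-b')\big)\ge M(a).
\]
Thus Laplace noise achieves at most $1-rM(a)+o(r)$.

Now let $I$ be the segment $[-a,a]$. Use the offsets $\{\pm ra\}$ and noise proportional to $e^{-\dist(x,r\eta I)}$. As $t\downarrow0$, the quotient $(\|x\|-\dist(x,tI))/t$ converges boundedly to $J(x)$ almost everywhere. By homogeneity, the noise has normalizing integral $(1+r\eta\avg_BJ+o(r))/\Lap(0)$. This mechanism therefore achieves
\[
1-r\big(\avg_E\dist(\cdot,\eta I)+\eta\avg_BJ\big)+o(r).
\]
The bracket equals $M(a)-\eta(\avg_EJ-\avg_BJ)+o(\eta)$. By Lemma~\ref{lem:chord} it is less than $M(a)$ for some fixed $\eta>0$. So this mechanism beats Laplace noise for small $r$.

Finally, take bounded, continuous, strictly increasing functions $\h_n\ge\h_r$ with $\h_n(0)=0$ that converge boundedly to $\h_r$ away from $t=r$. Then $\hat f^{\h_n}\ge\hat f^{\h_r}$, while the cost of our mechanism converges to its cost under $\h_r$. The strict inequality persists for large $n$. A linear ramp plus $t/(n(1+t))$ will do, and this choice also satisfies the growth condition of \cite{GJKMS}. This completes the proof of Theorem~\ref{thm:main}.\qed

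\section{Further extensions}\label{sec:ext}

\subsection{A few results in high dimension}

For fixed $k$, the error term in Theorem~\ref{thm:main}(d) is larger than the saving from multi-selection. We now compute this saving for the Euclidean norm. Let $k\ge2$ and $m=k-1$, and define
\[
\Lambda_k=\inf_{A,\psi}\int_{\R^m}\big(4\|\nabla\psi\|^2+\dist(\xi,A)^2\psi^2\big)\,d\xi ,
\]
where $A\subset\R^m$ is a $k$-set and $\psi\in C_c^\infty(\R^m)$ has $\int\psi^2=1$. This is the infimum of the ground state energies of the operators $-4\Delta+\dist(\cdot,A)^2$.

\begin{theorem}[proof in Appendix~\ref{app:schr}]\label{thm:schr}
For the Euclidean norm and fixed $k\ge2$, as $d\to\infty$,
\[
\eps f(\eps,k)=d-\gamma_k+o(1),\qquad\gamma_k=k-1-\Lambda_k/2 .
\]
Moreover $\gamma_2\ge1-\sqrt{1-2/\pi}>0.39$, whereas $\eps\hat f(\eps,2)\ge d-1/\pi-o(1)$ and $1/\pi<0.32$.
\end{theorem}

So with two results, Laplace noise gives up a constant fraction of the possible saving. The better noise built in the proof has, on the span of the results, a marginal close to a rescaled $\psi^2$.

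\subsection{Norms for which Laplace noise loses a constant factor}

\begin{proposition}
On $\R^m\times\R^m$, let $\|(x,y)\|=\max(\|x\|_2,\|y\|_\infty)$, and let $d=2m$ and $k=\lceil(5/4)^m\rceil$. As $m\to\infty$, we have $\eps f(\eps,k)\le(0.9+o(1))d$ and $\eps\hat f(\eps,k)\ge(0.905-o(1))d$.
\end{proposition}

\begin{proof}
Take $\eps=1$. Add $\ell_2$ Laplace noise with parameter $4/9$ to $x$, and independent $\ell_\infty$ Laplace noise with parameter $5/9$ to $y$. The joint density is in $\D_1$. Spend all $k$ results on $x$, using Lemma~\ref{lem:code}. In each block, the expected excess of the error over $1.8m$ is $O(\sqrt m)$. This proves the first bound.

A Laplace vector can be written as $\Gamma_{d+1}U$, where $U=(U',U'')$ is uniform on $B$ and independent of $\Gamma_{d+1}$ \cite{HT}. Let $N$ count the coordinates of $U''$ with absolute value above $0.81$. Then $N\ge0.189m$ with probability $1-o(1)$. Give weight $1$ to $[-0.81,0.81]$ and weight $2$ to the rest of $[-1,1]$. Every interval of length $1.81$ has weighted length at most $2$. So for every $a=(a',a'')$,
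\[
\E\big[2^N\mathbf 1\{\|U''-a''\|_\infty\le0.905\}\big]\le1,\qquad\P(\|U'-a'\|_2\le0.905)\le0.905^m .
\]
Hence, uniformly over $k$-sets $A$,
\[
\P(\dist(U,A)\le0.905)\le o(1)+k\,(0.905\cdot2^{-0.189})^m=o(1),
\]
because $1.25\cdot0.905<2^{0.189}$. Conditioning on $\Gamma_{d+1}$ and using Lemma~\ref{lem:lapserver} proves the second bound.
\end{proof}

\section{Conclusion}

In any $d$-dimensional normed space, $k$ results reduce the error of a private query by a factor of order $k^{1/d}$ and no more. Laplace noise is always within a constant factor of the optimum, but it is optimal for all $k$ and $\h$ only on the line. Two questions remain. First, we have no closed form for the minimizer in Theorem~\ref{thm:main}(a) when $d,k\ge2$. By part (c), a formula for the optimal cost would determine the Euclidean Zador constants, which are open for $d\ge3$ \cite{BCR}. Second, the best constant in the upper bound of part (b) lies between $2$ and $6$, and we have not determined it.

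\appendix
\section{Proofs of deferred lemmas and theorems}\label{app:lemmas}

\subsection{Compactness: Proof of Lemma~\ref{lem:compact}}\label{app:compact}

Label the points of $A_n$, repeating points if necessary. Pass to a subsequence that realizes the lower limit and on which each difference of two points converges or tends to infinity. This divides the labels into clusters. Choose a point $b_{n,j}$ in cluster $j$. After translation by $-b_{n,j}$, that cluster converges to a $k$-set $A^j$ and the other clusters escape.

Integrating $\rho_n(y)\ge\rho_n(x)e^{-\eps_n\|x-y\|}$ over $y$ shows that $\rho_n\le\Lap_{\eps_n}(0)$. So the $\rho_n$ are uniformly bounded and uniformly Lipschitz. On a further subsequence, $\rho_n(\cdot+b_{n,j})$ converges locally uniformly to $m_j\sigma_j$, where $m_j\ge0$ and $\sigma_j\in\D_\eps$.

For fixed large $T$, the balls $b_{n,j}+TB$ are eventually disjoint, which gives $\sum_jm_j\le1$. Outside these balls, $\dist(x,A_n)\ge T-c$, with $c$ independent of $T$ and $n$. Inside them, $\h(\dist(x+b_{n,j},A_n))\to\h(\dist(x,A^j))$ for almost every $x$, since $\h$ has countably many discontinuities and level sets of the distance are null. Letting $n\to\infty$ and then $T\to\infty$ gives
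\[
\liminf_n\cost(\rho_n,A_n)\ge\sum_jm_j\cost(\sigma_j,A^j)+\Big(1-\sum_jm_j\Big)\sup\h ,
\]
with $0\cdot\infty=0$. The right side is a convex combination, and $\sup\h$ is at least the cost of any pair. So one of the pairs $(\sigma_j,A^j)$ has the required property.\qed

\subsection{The error depends on the direction: Proof of Lemma~\ref{lem:rays}}\label{app:rays}

Let $w(r)=r^{d-1}e^{-r}/(d-1)!$. Rotate so that $A$ has a point on the positive $e_1$-axis, and put $\theta=e_1\cos\phi+e_2\sin\phi$. Suppose that $F$ is constant.

The point of $A$ nearest to $r\theta$ minimizes $\|a\|^2-2r\,a\cdot\theta$, which is affine in $r$. The slopes and crossing points of these lines are meromorphic in $\phi$. So there is $\delta>0$ such that, for all $\phi\in(0,\delta)$, their lower envelope on $r>0$ consists of the same points $a_0,\dots,a_\ell$ in the same order. Its breakpoints are
\[
0<r_1<\dots<r_\ell,\qquad r_j=\frac{\|a_j\|^2-\|a_{j-1}\|^2}{2(a_j-a_{j-1})\cdot\theta}.
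\]

\emph{Case 1: $p$ is an even integer.} If $\ell=0$, then $a_0$ is the point on the axis, and $F$ is strictly increasing in $\phi$. So $\ell\ge1$. On $(0,\delta)$ we have $F=\sum_{j=0}^\ell T_j$, where $T_0=\int_0^\infty\|r\theta-a_0\|^pw\,dr$ and
\[
T_j=\int_{r_j}^\infty\big(\|r\theta-a_j\|^p-\|r\theta-a_{j-1}\|^p\big)w\,dr<0\qquad(j\ge1).
\]
Each integrand is a polynomial in $r,\cos\phi,\sin\phi$ times $e^{-r}$. So $T_0$ is a trigonometric polynomial, and $T_j=M_je^{-r_j}$, where $M_j$ is meromorphic on $\mathbb C$ and not identically zero. By analytic continuation, $T_0+\sum_jM_je^{-r_j}$ is constant on $\mathbb C$ away from the poles of the $r_j$.

The function $r_\ell$ has a simple real pole $\phi_*$. Every other $r_j$ is either bounded near $\phi_*$ or has a denominator proportional to that of $r_\ell$. In the latter case $r_j=c_jr_\ell$ with $0<c_j<1$. Let $\phi\to\phi_*$ along the real axis, from the side on which $r_\ell\to-\infty$. Then $M_\ell e^{-r_\ell}$ is unbounded and dominates every other term, a contradiction.

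\emph{Case 2: $p$ is not an even integer.} Let $be_1$ range over the points of $A$ with $b>0$. Choose small disjoint intervals $I_b$ centered at these $b$, and decrease $\delta$, so that $be_1$ is the unique nearest point to $r\theta$ for $r\in I_b$. With $u=1-\cos\phi$, these intervals contribute to $F$ the amount
\[
S=\sum_b\int_{I_b}\big((r-b)^2+2rbu\big)^{p/2}w(r)\,dr .
\]
The remainder $F-S$ is a finite sum of integrals of $\|r\theta-a_j\|^pw(r)$, whose endpoints are constants (possibly $\infty$) or breakpoints. In each of them, either $a_j=0$ or $\|r\theta-a_j\|$ is bounded away from zero. Each breakpoint is bounded away from zero. It is either analytic at $\phi=0$ or tends to infinity like $1/\phi$, in which case the factor $e^{-r_j}$ controls all derivatives of its contribution. So all derivatives of $F-S$ are bounded near $\phi=0$.

Since $F$ is constant, $S$ is a $C^\infty$ function of $\phi\in[0,\delta)$, and hence of $v=\sqrt u=\sqrt2\sin(\phi/2)$. Fix $n$ with $2n>p+1$. Taylor's formula in $v$ gives constants $c_i$ such that, as $u\downarrow0$,
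\[
\frac{d^nS}{du^n}=\sum_{i\text{ odd},\ 0<i<2n}c_iu^{i/2-n}+O(1).
\]
On the other hand, differentiate $n$ times under the integral. This produces the factor $\frac p2(\frac p2-1)\cdots(\frac p2-n+1)\ne0$ and positive integrands, so
\[
\Big|\frac{d^nS}{du^n}\Big|\asymp\int_{-1}^1(y^2+u)^{p/2-n}\,dy\asymp u^{(p+1)/2-n}.
\]
This is unbounded. Comparing the two expressions forces $p+1$ to be an odd integer, a contradiction.\qed

\subsection{An inequality for chords: Proof of Lemma~\ref{lem:chord}}\label{app:chord}

Consider a line parallel to $a$ that meets the interior of $B$. Parametrize it as $y+ta$, where $y$ has minimal norm on the line. Put $g(t)=\|y+ta\|$ and $g(0)=1-c$, so that $c>0$. The line meets $B$ in an interval $[-u,v]$ of length $L=u+v\le2$. Reflecting if necessary, assume that $0<u\le v$.

The integral of $J=|g'|$ over this chord is $2c$. The line meets $E$ in $[-u-1,v-1]\cup[1-u,v+1]$. We claim that the integral $\mathcal I$ of $|g'|$ over this set is at least $4c$.

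If $v\le1$, the two intervals lie on opposite sides of $0$. Comparing secant slopes of the convex function $g$ gives
\[
\mathcal I\ge Lc/u+Lc/v\ge4c .
\]
Equality forces $g$ to be affine on $[-u-1,0]$ and on $[0,v+1]$.

If $v>1$, then $u<1$. The interval $[-u-1,0]$ contributes at least $(u+1)c/u$. The rest of the set lies in $[0,\infty)$ and has length $L+v-1\ge v$. There $g'$ is nonnegative and nondecreasing, so this part contributes at least $g(L+v-1)-g(0)\ge(L+v-1)c/v$. Hence
\[
\mathcal I\ge c\big(4+(1-u)(1/u-1/v)\big)>4c .
\]
Integrating over all lines proves $\avg_EJ\ge\avg_BJ$.

Suppose that equality holds. Then $\mathcal I=4c$ for almost every line. Since $d\ge2$, we can use polar coordinates in $\R^d/\R a$. They give a unit vector $y$, of minimal norm on $y+\R a$, such that equality holds on $\delta y+\R a$ for arbitrarily small $\delta>0$. Thus $t\mapsto\|y+ta\|$ is affine on $[-1/\delta,0]$ and on $[0,1/\delta]$ for these $\delta$. It follows that $\|y+ta\|=1+|t|$ for all $t$.

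The segments from $a$ to $y$ and from $a$ to $-y$ then lie on the unit sphere. Minimality of $M(a)$ gives $\nabla M(a)\cdot(\pm y-a)\ge0$, and so $\nabla M(a)\cdot a\le0$. By convexity, $M(0)\ge M(a)\ge\|a\|=1$. But $M(0)=d/(d+1)$, a contradiction.\qed

\subsection{A few results in high dimension: Proof of Theorem~\ref{thm:schr}}\label{app:schr}

Take $\eps=1$, and write $\Lambda=\Lambda_k$ and $n=d-m$. After a rigid motion, any $k$-set $A$ lies in $\R^m\times\{0\}$. Write $x=(y,z)\in\R^m\times\R^n$ and $s=\|z\|$, so that
\[
D:=\dist(x,A)=\sqrt{s^2+\dist(y,A)^2}.
\]
If $\rho=e^{-\varphi}\in\D_1$ and $\E s<\infty$, integration by parts gives
\begin{equation}\label{eq:ibp}
\E[z\cdot\nabla_z\varphi]=n .
\end{equation}

\paragraph{Lower bound.}
We first truncate the potential by the standard IMS localization argument. Let $N\ge4\Lambda$. For every $k$-set $A\subset\R^m$ and every locally Lipschitz $\psi$ with $\int\psi^2=1$, we claim that
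\begin{equation}\label{eq:ims}
\int4\|\nabla\psi\|^2+\min(\dist(\xi,A)^2,N)\,\psi^2\ge\Lambda-4\pi^2/N .
\end{equation}
Let $\omega$ be $0$ where $\dist(\xi,A)\le\sqrt N/2$, be $\pi/2$ where $\dist(\xi,A)\ge\sqrt N$, and be affine in the distance in between. Put $\psi_1=\psi\cos\omega$ and $\psi_2=\psi\sin\omega$. Then
\[
\|\nabla\psi_1\|^2+\|\nabla\psi_2\|^2\le\|\nabla\psi\|^2+\pi^2\psi^2/N .
\]
Apply the definition of $\Lambda$ to the compactly supported Lipschitz function $\psi_1$. On the support of $\psi_2$, the truncated potential is at least $N/4\ge\Lambda$. This proves \eqref{eq:ims}.

Now take any pair $(\rho,A)$ of finite cost. Since $\|\nabla\varphi\|\le1$, we have $\|\nabla_z\varphi\|\le1-\frac12\|\nabla_y\varphi\|^2$. By \eqref{eq:ibp},
\[
\E D\ge n+\E\big[\tfrac12s\|\nabla_y\varphi\|^2+(D-s)\big].
\]
The quantity in brackets is nonnegative. The inequality $\sqrt{1+t}\ge1+t/2-t^2/8$ gives
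\[
D-s\ge\tfrac12\min\big(\dist(y,A)^2/s,\,N\big)-N^2/(8s).
\]
Condition on $z$, and let $\psi^2$ be the conditional density of $\xi=y/\sqrt s$. Then $4\int\|\nabla\psi\|^2=\E[s\|\nabla_y\varphi\|^2\mid z]$. Applying \eqref{eq:ims} to $A/\sqrt s$ yields
\[
\E D\ge n+\P(s\ge N^3)\big(\Lambda/2-O(1/N)\big).
\]
The marginal density of $z$ belongs to $\D_1$ on $\R^n$. By Lemma~\ref{lem:major}(i), $\P(s<N^3)\le\P(\Gamma_n\le N^3)\to0$, uniformly in $\rho$. Letting $d\to\infty$ and then $N\to\infty$ gives $f\ge n+\Lambda/2-o(1)$.

\paragraph{Upper bound.}
Fix $\delta>0$, and take a nearly optimal pair $(A,\psi)$ for $\Lambda$. Mix $\psi^2$ with a small amount of the density proportional to $\exp(-\sqrt{1+\|\xi\|^2})$. Fisher information is convex, so we obtain a smooth density $\sigma=e^{-V}$ such that $V$ has bounded first and second derivatives and
\[
\int\big(\|\nabla V\|^2+\dist(\xi,A)^2\big)\sigma\le\Lambda+\delta .
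\]
Put $G=\frac12\|\nabla V\|^2+\delta$ and $G_*=\sup G$. Let $g(\xi,t)=G(\xi)$ if $|t-d|\le d^{2/3}$, and $g(\xi,t)=G_*$ otherwise. With $\xi=y/\sqrt d$, define
\[
\varphi(y,z)=s+V(\xi)-\frac1d\int_d^sg(\xi,t)\,dt .
\]
For large $d$ we have, almost everywhere,
\[
\|\nabla_z\varphi\|\le1-G/d,\qquad\|\nabla_y\varphi\|^2\le\big(\|\nabla V\|^2+O(d^{-1/3})\big)/d .
\]
Hence $\|\nabla\varphi\|\le1$, and the density $\rho\propto e^{-\varphi}$ belongs to $\D_1$.

Under $\rho$, the pair $(\xi,s)$ has the product law of $\sigma$ and $\Gamma_n$, reweighted by a factor between $e^{-G_*|s/d-1|}$ and $e^{G_*|s/d-1|}$. Under the product law, the following hold in $L^2$: this factor tends to $1$, $sg(\xi,s)/d-G(\xi)\to0$, and $(d/s-1)\dist(\xi,A)^2\to0$. So \eqref{eq:ibp} gives
\[
\E s=n+\E[sg(\xi,s)/d]=n+\int G\sigma+o(1).
\]
With the offsets $\sqrt d\,A$ we have $D\le s+d\dist(\xi,A)^2/(2s)$. Therefore $\E D\le n+(\Lambda+\delta)/2+\delta+o(1)$. Let $\delta\downarrow0$.

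\paragraph{Two results.}
The least mean squared error of a two-point quantizer for $N(0,v)$ is $v(1-2/\pi)$, a classical fact (see \cite{GL}). Gaussian trial densities, approximated by compactly supported ones, give
\[
\Lambda_2\le\min_{v>0}\big(1/v+v(1-2/\pi)\big)=2\sqrt{1-2/\pi}.
\]
This is the stated bound on $\gamma_2$.

For Laplace noise we may assume that the line through the two offsets contains the origin. Indeed, the error is convex in $z$ and the noise is symmetric in $z$. By the formula for its characteristic function, a Laplace vector is $\sqrt H\,(N_1,\dots,N_d)$, where the $N_i$ are standard Gaussians, $H\sim\chi^2_{d+1}$, and all are independent. Hence $y/\sqrt d-N_1\to0$ and $s/d\to1$ in probability, and
\[
\E s\ge\E\|X\|-\E[y^2/(2s)]=d-\tfrac12-o(1).
\]
Let $A_d$ be the optimal offsets, and pass to a subsequence on which each point of $A_d/\sqrt d$ converges or escapes. Fatou's lemma, applied to $D-s=\dist(y,A_d)^2/(D+s)$, gives $\liminf\E(D-s)\ge\frac12(1-2/\pi)$. Adding the two estimates proves $\hat f(1,2)\ge d-1/\pi-o(1)$.\qed

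\end{document}
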